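\documentclass[preprint,12pt,nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\ee}{\boldsymbol d}
\newcommand{\PP}{\boldsymbol P}
\newcommand{\VV}{\boldsymbol V}
\newcommand{\mm}{\boldsymbol m_\infty}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\begin{document}
\begin{frontmatter}
\title{Decay of large nonpotential solutions of the viscous vector Burgers equation in the whole space}
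\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the large-time behavior of the viscous vector Burgers equation in $\R^n$, $n\ge2$, for bounded localized data of arbitrary size and vorticity. If the datum belongs to the scale-invariant Lorentz space $L^{n,2}$, then the solution belongs to $L^2(0,\infty;L^\infty)$; the index $2$ cannot be increased. It follows that the energy of every bounded finite-energy solution tends to zero, and that integrable solutions decay like $t^{-n/2}$ and approach a multiple of the heat kernel. For compactly supported data we obtain an explicit Gaussian bound. The proof compares the velocity with scalar Burgers profiles in all directions at once, which determines the transverse velocity at any point of contact. A moving-front argument then shows that the effective Reynolds number decreases until the small-data theory applies.
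\end{abstract}
\end{frontmatter}

\section{Introduction and main result}

\subsection{Background and relation to previous work}
Fix $n\ge2$ and $\mu>0$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:pde}
 \uu_t+(\uu\cdot\nabla)\uu=\mu\Delta\uu\quad\text{in }(0,\infty)\times\R^n,
 \qquad \uu(0)=\uu_0,
\end{equation}
for a velocity field with values in $\R^n$. The datum is bounded, but it is neither small nor a gradient. Each component obeys the maximum principle~\cite{KL}, and the solution is therefore global. We ask whether a solution with localized data comes to rest, and at what rate.

Two special cases are classical. Gradient solutions are given by the formula of Hopf~\cite{Hopf} and Cole~\cite{Cole}. If only one component of $\uu_0$ is nonzero, \eqref{eq:pde} is a scalar conservation law, and Escobedo and Zuazua~\cite{EZ} showed that its integrable solutions approach the heat kernel when $n\ge2$. For the Navier--Stokes equations, the decay of the energy of large solutions was posed as a problem by Leray~\cite{Leray} and established in~\cite{Kato,Masuda,Schonbek}. The last two theories start from a nonincreasing quantity, the $L^1$ norm or the energy. Neither quantity is monotone for \eqref{eq:pde}. As Pooley and Robinson~\cite{PR} point out, the energy method yields only
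\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\norm{\uu}_2^2+\mu\norm{\nabla\uu}_2^2
 \le\mu^{-1}\norm{\uu}_\infty^2\norm{\uu}_2^2 ,
\end{equation}
and the maximum principle turns this into a bound that grows exponentially.

Work on general large data has accordingly concentrated on well-posedness; see~\cite{GN,BGN,Unterberger,PR,BDZZ}. The closest result in the whole space is that of Brze\'zniak, Goldys, and Neklyudov~\cite{BGN}, who construct global solutions in $L^p$, $p>n$, with a bound that grows in time. They describe the nonpotential theory as ``largely a terra incognita''; see also the survey~\cite{BK}. For small data, decay follows from the method of Kato~\cite{Kato}. In exterior domains, Hashimoto~\cite{Hashimoto} and Zhao~\cite{Zhao,Zhao2} treat small nonradial perturbations of radial steady states. For large nonpotential data in $\R^n$, even smooth and compactly supported, we know of no earlier proof that the energy stays bounded.

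\subsection{The class of initial data}
Equation \eqref{eq:pde} is invariant under
\begin{equation}\label{eq:scaling}
 \uu(t,x)\mapsto\lambda\uu(\lambda^2t,\lambda x),\qquad\lambda>0.
\end{equation}
This scaling preserves the quantity
\[
 I:=\int_0^\infty\norm{\uu(t)}_\infty^2\dd t,
\]
which controls the growth in \eqref{eq:energy}. It also preserves the Lorentz norms
\[
 \norm{\psi}_{n,k}=\Bigl(\int_0^\infty\bigl(\lambda^{1/n}\psi^*(\lambda)\bigr)^k\frac{\mathrm d\lambda}{\lambda}\Bigr)^{1/k}
\]
of the datum, where $\psi^*$ is the decreasing rearrangement of $|\psi|$. We work in $L^{n,2}$. This space contains $L^p\cap L^\infty$ for $1\le p<n$, equals $L^2$ when $n=2$, and contains the critical Sobolev space $\dot H^{n/2-1}$~\cite{Peetre}.

\subsection{Main results}
Let $\Gamma_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. By a solution we mean the bounded mild solution of Lemma~\ref{lem:global}.

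\begin{theorem}[Decay for data of arbitrary size]\label{thm:main}
Let $n\ge2$, $\mu>0$, and $\uu_0\in L^\infty\cap L^{n,2}$.
\begin{enumerate}
\item[\rm(i)] We have $I<\infty$. For every $\alpha>1$,
\begin{equation}\label{eq:domination}
 |\uu(t,x)|^\alpha\le\exp\Bigl(\frac{\alpha I}{4(\alpha-1)\mu}\Bigr)\,
 \bigl(\Gamma_{\mu t}*|\uu_0|^\alpha\bigr)(x).
\end{equation}
\item[\rm(ii)] If $\uu_0\in L^p$ with $1<p<\infty$, then
\[
 \lim_{t\to\infty}t^{\frac n2(\frac1p-\frac1q)}\norm{\uu(t)}_q=0,\qquad p\le q\le\infty.
\]
\item[\rm(iii)] If $\uu_0\in L^1$, then $(\uu\cdot\nabla)\uu\in L^1((0,\infty)\times\R^n)$, and
\[
 \lim_{t\to\infty}t^{\frac n2(1-\frac1q)}\norm{\uu(t)-\mm\Gamma_{\mu t}}_q=0,\qquad1\le q\le\infty,
\]
where $\mm=\int\uu_0\dd x-\int_0^\infty\!\!\int(\uu\cdot\nabla)\uu\dd x\dd t$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Decay of the energy]\label{cor:energy}
If $n\ge2$ and $\uu_0\in L^2\cap L^\infty$, then $\norm{\uu(t)}_2\to0$ as $t\to\infty$, and $\int_0^\infty\norm{\nabla\uu}_2^2\dd t<\infty$.
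\end{corollary}

\begin{theorem}[Explicit Gaussian bound]\label{thm:gauss}
Let $\uu_0$ be continuous, supported in $\{|x|\le\varrho\}$, and bounded in modulus by $M>0$. Then, for all $t\ge0$ and $x\in\R^n$,
\begin{equation}\label{eq:gauss}
 |\uu(t,x)|\le2Me^{4M\varrho/\mu}\Bigl(1+\frac{Mt}{\varrho}\Bigr)^{-n/2}
 \exp\Bigl(-\frac{(|x|-3\varrho)_+^2}{4\mu(t+\varrho/M)}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}[Optimality]\label{rem:sharp}
The following statements are proved at the end of Section~\ref{sec:main}.
(a) There is a bounded datum that belongs to $L^{n,k}$ for every $k>2$ and has $I=\infty$.
(b) The vector $\mm$ can be nonzero, so the rate $t^{-n/2}$ is attained.
(c) The factor $e^{4M\varrho/\mu}$ in \eqref{eq:gauss} cannot be replaced by a subexponential function of the Reynolds number $M\varrho/\mu$.
\end{remark}

\begin{remark}[What is not asserted]
We do not bound $I$ in terms of $\norm{\uu_0}_{n,2}$. For $n\ge3$ the space $L^n$ is larger than $L^{n,2}$. By Remark~\ref{rem:sharp}(a), part (i) fails there, and we do not decide whether $\norm{\uu(t)}_n\to0$ for every bounded datum in $L^n$.
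\end{remark}

\subsection{Notation}
We write $\norm{\cdot}_p$ for the norm of $L^p(\R^n)$, and $C_0$ for the continuous fields that vanish at infinity. Matrices carry the Frobenius norm. Throughout, $r=|x|$, and $\omega\in\Sn$ is a direction \emph{independent} of $x$. We put
\[
 s=x\cdot\omega,\qquad z=x-s\omega .
\]
The operators $\nabla$ and $\Delta$ act on $x$, and $\nabla_S$ is the tangential gradient in $\omega$. The one-dimensional heat kernel is $G_t$. Replacing $\uu(t,x)$ by $\mu^{-1}\uu(t/\mu,x)$, we assume $\mu=1$ in all proofs, and we write
\[
 \LL=\partial_t+\uu\cdot\nabla-\Delta .
\]

\subsection{Main ideas and organization}
The plan of the proof comes from Zhao~\cite{Zhao}. There the transverse velocity is controlled through the angular momentum, the longitudinal velocity is compared with scalar Burgers solutions between moving fronts, and a separate barrier handles the region ahead of the fronts. In that setting the transverse velocity is of lower order and enters as a forcing term. Near the state of rest it is as large as the longitudinal velocity when $r\lesssim\sqrt t$, so it must be controlled in another way.

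We compare $\uu\cdot\omega$ with a function $h(t,x,\omega)$ for all $\omega$ simultaneously. At a point of contact, differentiation in $\omega$ gives the transverse velocity exactly: it equals $\nabla_Sh$. This is a form of the invariant-set principle of Weinberger~\cite{Weinberger} and Chueh, Conley, and Smoller~\cite{CCS}; time-dependent sets were used by Chow and Lu~\cite{ChowLu}. Here the set also depends on $x$. The main new ingredient is an explicit $h$, built from a scalar Burgers profile and a transverse Gaussian, for which the transverse transport has a favorable sign. It gives Theorem~\ref{thm:gauss} directly.

For general data we split off a small solution $\ww$, as Calder\'on~\cite{Calderon} and Gallagher, Iftimie, and Planchon~\cite{GIP} do for the Navier--Stokes equations. The remainder is essentially confined behind a front $r=R\sqrt t$, where $R^2$ plays the role of a Reynolds number. In the variable $\log t$, transverse diffusion lowers $R^2$ at a fixed rate, while $\ww$ raises it at a rate of order $R\sqrt t\,\norm{\ww}_\infty$. On a window of logarithmic length comparable to $R^2$ the first effect dominates, and $R$ is halved.

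Section~\ref{sec:prelim} collects the linear estimates and the small-data theory. Section~\ref{sec:comparison} constructs the barrier, and Section~\ref{sec:front} shows that the front shrinks. Section~\ref{sec:main} completes the proofs.

\section{Global well-posedness and small solutions}\label{sec:prelim}

The first two lemmas are standard.

\begin{lemma}[Bounded mild solutions]\label{lem:global}
For $\uu_0\in L^\infty$, problem \eqref{eq:pde} has a unique global mild solution such that $\uu$ and $\sqrt t\,\nabla\uu$ are bounded on bounded time intervals. It is smooth for $t>0$, with derivatives bounded on $[\tau,\infty)\times\R^n$ for each $\tau>0$, and $\uu(t)\to\uu_0$ almost everywhere as $t\downarrow0$. The function $\norm{\uu(t)}_\infty$ is nonincreasing, and
\begin{equation}\label{eq:gradient}
 \norm{\nabla\uu(t+\tau)}_\infty\le C\bigl(\tau^{-1/2}+\norm{\uu(t)}_\infty\bigr)\norm{\uu(t)}_\infty,\qquad t\ge0,\ \tau>0.
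\end{equation}
If $\uu_0\in C_0$, then $\uu\in C([0,\infty);C_0)$.
\end{lemma}
\begin{proof}
Use the norm $\sup_t(\norm{\uu}_\infty+\sqrt t\,\norm{\nabla\uu}_\infty)$ on a time interval of length $c\norm{\uu_0}_\infty^{-2}$. The Duhamel map is a contraction on the ball of radius $C\norm{\uu_0}_\infty$. Its integral term is $O(\sqrt t)$ in $L^\infty$, and it preserves $C_0$. Interior parabolic regularity~\cite{LSU} gives smoothness. Since $\LL(\uu\cdot\omega)=0$ for each $\omega$, the maximum principle shows that $\norm{\uu(t)}_\infty$ does not increase, so the solution is global. The local gradient bound, started at time $t+\tau-\min\{\tau,c\norm{\uu(t)}_\infty^{-2}\}$, gives \eqref{eq:gradient}.
\end{proof}

\begin{lemma}[Domination by the heat flow]\label{lem:heat}
Let $\ee$ be a bounded field, smooth for $t>t_0$, with $\ee(t)\to\ee(t_0)$ almost everywhere as $t\downarrow t_0$. Suppose that $|\LL\ee|\le\eta(t)|\ee|$, where $\eta$ is integrable on bounded intervals. Then, for $\alpha>1$,
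\[
 |\ee(t)|^\alpha\le\exp\Bigl(\int_{t_0}^t\Bigl[\frac{\alpha\norm{\uu}_\infty^2}{4(\alpha-1)}+\alpha\eta\Bigr]\dd\tau\Bigr)\,
 e^{(t-t_0)\Delta}|\ee(t_0)|^\alpha .
\]
\end{lemma}
\begin{proof}
The function $\varphi=(|\ee|^2+\varepsilon^2)^{1/2}$ satisfies $\LL\varphi\le\eta\varphi$. Hence
\begin{align*}
 (\partial_t-\Delta)\varphi^\alpha
 &\le\alpha\eta\varphi^\alpha+\alpha\varphi^{\alpha-1}|\uu||\nabla\varphi|-\alpha(\alpha-1)\varphi^{\alpha-2}|\nabla\varphi|^2\\
 &\le\Bigl(\alpha\eta+\frac{\alpha|\uu|^2}{4(\alpha-1)}\Bigr)\varphi^\alpha .
\end{align*}
Compare with the heat equation from a time $\tau>t_0$, and let $\tau\downarrow t_0$ and $\varepsilon\downarrow0$.
\end{proof}

We measure smallness by
\[
 \norm{\psi}_X=\Bigl(\int_0^\infty\norm{e^{t\Delta}|\psi|^{3/2}}_\infty^{4/3}\dd t\Bigr)^{1/2}.
\]
By Minkowski's inequality this is a norm. It is monotone in $|\psi|$ and invariant under $\psi\mapsto\lambda\psi(\lambda\,\cdot)$. The semigroup property shows that, for $\tau\ge0$,
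\begin{equation}\label{eq:Xheat}
 |\psi_1|^{3/2}\le A^{3/2}e^{\tau\Delta}|\psi_2|^{3/2}
 \quad\Longrightarrow\quad\norm{\psi_1}_X\le A\norm{\psi_2}_X .
\end{equation}

\begin{lemma}[Lorentz embedding]\label{lem:lorentz}
We have $\norm{\psi}_X\le C\norm{\psi}_{n,2}$.
\end{lemma}
\begin{proof}
Let $g=|\psi|^{3/2}$ and $g^{**}(\lambda)=\lambda^{-1}\int_0^\lambda g^*$. The Hardy--Littlewood rearrangement inequality~\cite{BS} gives $\norm{e^{t\Delta}g}_\infty\le\int_0^\infty\Gamma_t^*g^*$. Splitting this integral at $t^{n/2}$ bounds it by $Cg^{**}(t^{n/2})$. Therefore
\[
 \norm{\psi}_X^2\le C\int_0^\infty\bigl(\lambda^{3/(2n)}g^{**}(\lambda)\bigr)^{4/3}\frac{\mathrm d\lambda}\lambda .
\]
Since $3/(2n)<1$, Hardy's inequality allows us to replace $g^{**}$ by $g^*$.
\end{proof}

\begin{lemma}[Small solutions]\label{lem:small}
Let $\ww$ be the solution with datum $\ww_0\in L^\infty$, and suppose that $\norm{\ww_0}_X\le1/2$. Then
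\[
 \delta:=\Bigl(\int_0^\infty\norm{\ww}_\infty^2\dd t\Bigr)^{1/2}\le2\norm{\ww_0}_X,
 \qquad\norm{\ww(t)}_X\le2\norm{\ww_0}_X .
\]
Moreover, $\sqrt t\,\norm{\ww(t)}_\infty\le\delta$ and $t\norm{\nabla\ww(t)}_\infty\le C\delta$.
\end{lemma}
\begin{proof}
Put $J(t)=\int_0^t\norm{\ww}_\infty^2$. Lemma~\ref{lem:heat}, with drift $\ww$ and $\alpha=3/2$, gives
\[
 |\ww(t)|^{3/2}\le e^{3J(t)/4}e^{t\Delta}|\ww_0|^{3/2}.
\]
Thus $J'\le e^J\norm{e^{t\Delta}|\ww_0|^{3/2}}_\infty^{4/3}$. Integration gives $1-e^{-J}\le1/4$, so $e^J\le4/3$ and $J\le\frac43\norm{\ww_0}_X^2$. The second bound follows from \eqref{eq:Xheat}. Since $\norm{\ww}_\infty$ is nonincreasing, $t\norm{\ww(t)}_\infty^2\le J(t)$. The last bound is \eqref{eq:gradient} on $[t/2,t]$.
\end{proof}

\section{Transverse velocity and a directional comparison principle}\label{sec:comparison}

For a scalar function $h(t,x,\omega)$, define
\[
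 \PP[h]=h\omega+\nabla_Sh,\qquad\NN[h]=h_t+\PP[h]\cdot\nabla h-\Delta h .
\]

\begin{lemma}[Comparison in all directions]\label{lem:comparison}
Let $\mathcal Q=\{t_0\le t\le t_1,\ r\le\ell(t)\}$, where $\ell$ is positive and continuous, or $\ell\equiv\infty$. Let $\uu$ be a solution with $\uu(t_0)\in C_0$. Suppose that $h\ge0$ is $C^1$ on $\mathcal Q\times\Sn$ and $C^2$ in $x$, that $\omega\cdot\nabla h$ is bounded below, and that $\NN[h]\ge0$. If
\[
 \uu\cdot\omega\le h\qquad\text{for every }\omega\in\Sn
\]
at $t=t_0$ and on $r=\ell(t)$, then the same inequality holds throughout $\mathcal Q$.
\end{lemma}
\begin{proof}
Put $Z=\uu\cdot\omega-h$ and choose $\lambda>\sup(-\omega\cdot\nabla h)$. If $Z$ is positive somewhere, then $e^{-\lambda t}Z$ attains a positive maximum over $\mathcal Q\times\Sn$, because $\uu\in C([t_0,t_1];C_0)$ and $h\ge0$. At the maximum, $t>t_0$ and $r<\ell(t)$, so $\LL Z\ge\lambda Z$. We also have $\nabla_SZ=0$, that is,
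\[
 \uu-(\uu\cdot\omega)\omega=\nabla_Sh .
\]
Hence $\uu=\PP[h]+Z\omega$ at this point. Since $\LL(\uu\cdot\omega)=0$,
\[
 \LL Z=-\LL h=-\NN[h]-Z\,\omega\cdot\nabla h<\lambda Z,
\]
which is a contradiction.
\end{proof}

We next introduce the scalar profiles. Let $a\ge0$, and let $f\ge0$ be bounded, nonincreasing, and compactly supported on $[0,\infty)$. Put $F(\xi)=\frac12\int_0^\xi f$, $F_\infty=F(\infty)$, and $y=s+a$. Define
\begin{equation}\label{eq:profile}
 D(t,s)=\int_0^\infty G_t(y+\xi)e^{F(\xi)}\dd\xi,\qquad U=-\frac{2D_s}{D}.
\end{equation}
Then $D_t=D_{ss}$, and therefore $U_t+UU_s=U_{ss}$.

\begin{lemma}[Scalar Burgers profiles]\label{lem:profile}
For $t>0$ and $s\in\R$,
\begin{gather}
 U\ge\frac yt,\qquad U\ge\frac{2G_t(y)}D,\qquad0\le U_s\le\frac1t,\label{eq:U1}\\
 -2-\frac{y_+^2}{2t}\le\log D\le F_\infty-\frac{y_+^2}{4t},\label{eq:D}\\
 U\le\frac{4y_+}t+6\sqrt{\frac{F_\infty+2}t}.\label{eq:U2}
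\end{gather}
In addition, for every $\ell>0$,
\begin{equation}\label{eq:U3}
 U(t,s)\ge\min\Bigl\{\frac\ell t,\frac{f(4\ell)}2\Bigr\}\qquad\text{if }s\ge-\ell .
\end{equation}
\end{lemma}
\begin{proof}
Let $\EE$ denote expectation for the probability density $G_t(y+\xi)e^{F(\xi)}/D$ on $\xi>0$. Differentiating \eqref{eq:profile}, first directly and then with an integration by parts, gives
\begin{equation}\label{eq:Umean}
 U=\frac{y+\EE\xi}t=\frac{2G_t(y)}D+\EE f(\xi),\qquad
 U_s=\frac1t-\frac{\operatorname{Var}\xi}{2t^2}.
\end{equation}
The integrand in \eqref{eq:profile} is log-concave in $(s,\xi)$. Marginals of log-concave functions are log-concave~\cite{Prekopa}, so $U_s\ge0$. This proves \eqref{eq:U1}.

We have $1\le e^F\le e^{F_\infty}$ and $\int_y^\infty G_t\le e^{-y_+^2/4t}$. Integration over $[y_+,y_++\sqrt t\,]$ gives $\int_y^\infty G_t\ge(4\pi)^{-1/2}e^{-1/2-y_+^2/2t}$. These bounds imply \eqref{eq:D}.

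Take $\lambda=y_++\sqrt{t(F_\infty+2)}$. By the monotonicity of $U$ and \eqref{eq:D},
\[
 \lambda U(t,s)\le2\log\frac{D(t,s)}{D(t,s+\lambda)}\le2(F_\infty+2)+\frac{4\lambda^2}t,
\]
and \eqref{eq:U2} follows.

It suffices to prove \eqref{eq:U3} at $s=-\ell$. If $U<\ell/t$ there, then $\EE\xi=tU+\ell-a\le2\ell$. Thus $\xi\le4\ell$ with probability at least $1/2$, and \eqref{eq:Umean} gives $U\ge f(4\ell)/2$.
\end{proof}

Let $m(t)$ be a $C^1$ function. Let $b(t,x)\ge0$ be $C^1$, twice continuously differentiable in $x$, radial, and nonincreasing in $r$. Set
\begin{equation}\label{eq:barrier}
 \Theta=m(t)+\log D(t,s)-\frac{|z|^2}{4t},\qquad
 \sigma=\frac{e^\Theta}{1+e^\Theta},\qquad
 h=\sigma U+(1-\sigma)b .
\end{equation}
The barrier is close to the profile $U$ behind the front $\{\Theta=0\}$ and to the background $b$ ahead of it.

\begin{lemma}[Residual of the barrier]\label{lem:residual}
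Put $\gamma=m'+\frac{n-1}{2t}$. At every point where $U\ge b$,
\begin{equation}\label{eq:residual}
 \NN[h]\ge(1-\sigma)\Bigl\{b_t-\Delta b-b|\nabla b|+\sigma(U-b)\Bigl(\gamma-\frac{bU}2\Bigr)\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\PP=\PP[h]$ and $\LL_P=\partial_t+\PP\cdot\nabla-\Delta$, so that $\NN[h]=\LL_Ph$. Put
\[
 \VV=-2\nabla\Theta=U\omega+z/t .
\]
For fixed $\omega$, the function $t^{-(n-1)/2}De^{-|z|^2/4t}$ solves the heat equation. Hence $\Theta_t-\Delta\Theta-|\nabla\Theta|^2=\gamma$, and the chain rule gives
\[
 \LL_P\sigma=\sigma(1-\sigma)\Bigl[\gamma-\tfrac12(\PP-\sigma\VV)\cdot\VV\Bigr],
 \qquad-2\nabla\sigma=\sigma(1-\sigma)\VV .
\]
Since $\PP\cdot\omega=h$, we also have
\[
 \LL_PU=(h-U)U_s=-(1-\sigma)(U-b)U_s .
\]
Substitute these identities into
\[
 \LL_Ph=(U-b)\LL_P\sigma+\sigma\LL_PU+(1-\sigma)\LL_Pb-2\nabla\sigma\cdot\nabla(U-b),
\]
and use $\VV\cdot\nabla U=UU_s$. The result is
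\begin{equation}\label{eq:exact}
\begin{aligned}
 \frac{\NN[h]}{1-\sigma}={}&b_t-\Delta b+(\PP-\sigma\VV)\cdot\nabla b+\sigma bU_s\\
 &+\sigma(U-b)\Bigl[\gamma-\tfrac12(\PP-\sigma\VV)\cdot\VV\Bigr].
\end{aligned}
\end{equation}

It remains to compute the transverse velocity. From $\nabla_Ss=z$ and $\nabla_S|z|^2=-2sz$ we get $\nabla_S\Theta=-\frac12(U-s/t)z$. Therefore
\begin{gather*}
 \PP-\sigma\VV=(1-\sigma)b\,\omega-\kappa z,\\
 \kappa=\sigma\Bigl(\frac1t-U_s\Bigr)+\frac{\sigma(1-\sigma)}2(U-b)\Bigl(U-\frac st\Bigr).
\end{gather*}
By \eqref{eq:U1} and $U\ge b$, we have $\kappa\ge0$. Also $z\cdot\VV=|z|^2/t\ge0$ and $z\cdot\nabla b\le0$. Consequently
\[
 (\PP-\sigma\VV)\cdot\VV\le bU,\qquad(\PP-\sigma\VV)\cdot\nabla b\ge-b|\nabla b| .
\]
Together with $U_s\ge0$, these inequalities turn \eqref{eq:exact} into \eqref{eq:residual}.
\end{proof}

\begin{corollary}[Gaussian barrier]\label{cor:gauss}
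Let $a,c,\tau>0$, and let $U$ be the profile \eqref{eq:profile} with $f=0$. Suppose that $\uu_0\in C_0$ and
\begin{equation}\label{eq:gaussdata}
 |\uu_0(x)|\le\min\bigl\{c\,\Gamma_\tau(x+a\omega),\tfrac12U(\tau,x\cdot\omega)\bigr\}
 \qquad\text{for all }x,\omega .
\end{equation}
Then
\[
 |\uu(t,x)|\le\frac{2c}{(4\pi(t+\tau))^{n/2}}\exp\Bigl(-\frac{(r-a)_+^2}{4(t+\tau)}\Bigr).
\]
\end{corollary}
\begin{proof}
In \eqref{eq:barrier}, take $b=0$ and $m=\log c-\frac{n-1}2\log(4\pi t)$. Then $\gamma=0$, so $\NN[h]\ge0$. Since $U=2G_t(y)/D$,
\[
 \frac1h=\frac1{2c\,\Gamma_t(x+a\omega)}+\frac1U .
\]
Thus \eqref{eq:gaussdata} implies $|\uu_0|\le h(\tau,\cdot,\omega)$. Moreover, $\omega\cdot\nabla h\ge-\frac12hU\ge-c\,\Gamma_t(x+a\omega)U$, which is bounded below for $t\ge\tau$ by \eqref{eq:U2}. Lemma~\ref{lem:comparison}, applied after a translation in time, gives
\[
 \uu(t,x)\cdot\omega\le h(t+\tau,x,\omega)\le2c\,\Gamma_{t+\tau}(x+a\omega).
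\]
Take the supremum over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $\tau=\varrho/M$, $a=3\varrho$, and $c=M(4\pi\tau)^{n/2}e^{4M\varrho}$. For $r\le\varrho$ we have $U(\tau,s)\ge2\varrho/\tau=2M$. We also have $|x+a\omega|\le4\varrho$, so $c\,\Gamma_\tau(x+a\omega)\ge M$. Corollary~\ref{cor:gauss} gives \eqref{eq:gauss} for $\mu=1$, and the general case follows by rescaling.
\end{proof}

\section{Moving tails and the shrinking front}\label{sec:front}

In this section $\uu$ and $\ww$ are solutions with data in $C_0$, and $\vv=\uu-\ww$. We assume that
\begin{equation}\label{eq:background}
 \int_0^\infty\norm{\ww}_\infty^2\dd t\le\delta^2\le1,\qquad
 \norm{\nabla\ww(t)}_\infty\le\frac1{2t}.
\end{equation}
In particular, $\sqrt t\,\norm{\ww(t)}_\infty\le\delta$. We say that $\mathcal S(R,t)$ holds if
\[
 \sqrt t\,|\vv(t,x)|\le R\exp\Bigl(-\frac14\Bigl(\frac r{\sqrt t}-R\Bigr)_+^2\Bigr)
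 \qquad\text{for all }x\in\R^n .
\]
This property is preserved when $R$ increases. Both it and \eqref{eq:background} are compatible with the scaling \eqref{eq:scaling}.

\begin{lemma}[Gaussian decay ahead of the front]\label{lem:tail}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $\vv(0)$ has compact support, then $\mathcal S(R,1)$ holds for some $R$.
\item[\rm(ii)] Let $R,B\ge1$ and $0<t_0\le t$. If $\mathcal S(R,t_0)$ holds and $\sqrt\tau\,\norm{\uu(\tau)}_\infty\le B$ on $[t_0,t]$, then $\mathcal S(R',t)$ holds with
\[
 R'=R\sqrt{t_0/t}+2B+2\sqrt{\log(Rt/t_0)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\LL\vv=-(\vv\cdot\nabla)\ww$, we have $\LL|\vv|\le\norm{\nabla\ww}_\infty|\vv|$ wherever $\vv\ne0$. For $A,\lambda\ge0$, the function
\[
 \Phi=A\exp\Bigl(-\lambda\Bigl(x\cdot\omega-r_0-\int_{t_0}^t\norm{\uu}_\infty\Bigr)+\lambda^2t+\int_{t_0}^t\norm{\nabla\ww}_\infty\Bigr)
\]
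satisfies the opposite inequality. Suppose that $|\vv(t_0)|\le A\exp(-(r-r_0)_+^2/4t_0)$; for $t_0=0$, read the right-hand side as $A\mathbf 1_{\{r\le r_0\}}$. Then $|\vv|\le\Phi$ at time $t_0$ for all $\lambda$ and $\omega$. As $\vv$ vanishes at infinity, the maximum principle preserves this inequality. Optimizing in $\lambda$ and $\omega$, we obtain
\begin{equation}\label{eq:tail}
 |\vv(t,x)|\le A\exp\Bigl(\int_{t_0}^t\norm{\nabla\ww}_\infty-\frac1{4t}\Bigl(r-r_0-\int_{t_0}^t\norm{\uu}_\infty\Bigr)_+^2\Bigr).
\end{equation}
By \eqref{eq:gradient}, $\norm{\nabla\ww}_\infty$ is integrable on $(0,1)$, and (i) follows.

For (ii), take $A=R/\sqrt{t_0}$ and $r_0=R\sqrt{t_0}$. Put $\zeta=r/\sqrt t$ and $c=2\sqrt{\log(Rt/t_0)}$. Then \eqref{eq:tail} and \eqref{eq:background} give
\[
 \sqrt t\,|\vv|\le\exp\bigl(\tfrac14c^2-\tfrac14(\zeta-R'+c)_+^2\bigr).
\]
For $\zeta\ge R'$, this is at most $\exp(-\frac14(\zeta-R')^2)$. For $\zeta\le R'$, use $\sqrt t\,|\vv|\le B+1\le R'$.
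\end{proof}

\begin{lemma}[Halving the radius of the front]\label{lem:halving}
There are absolute constants $R_*\ge1$ and $\delta_*>0$ with the following property. If $\delta\le\delta_*$, $R\ge R_*$, and $\mathcal S(R,t_0)$ holds, then $\mathcal S(R/2,e^{400R^2}t_0)$ holds.
\end{lemma}
\begin{proof}
By scaling, assume that $t_0=1$. Fix the constants
\[
 \theta=\frac1{200},\qquad\Lambda=\frac{2\cdot10^6}{\theta^2},\qquad K=17e^\Lambda,
\]
and put
\[
 T=e^{400R^2},\qquad\ell(t)=500R\sqrt t,\qquad\mathcal Q=\{1\le t\le T,\ r\le\ell(t)\}.
\]
The constants $C$ below are absolute. We take $R$ large and $\delta$ small; the two thresholds are absolute and independent of each other.

\smallskip\noindent\emph{Step 1: the background.} Let
\[
 \beta(t)=\frac1t\int_0^t\norm{\ww(\tau)}_\infty\dd\tau+\frac1{R^2\sqrt t}.
\]
Since $\norm{\ww}_\infty$ is continuous and nonincreasing, $\beta$ is $C^1$, and
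\begin{equation}\label{eq:beta}
 -\frac\beta t\le\beta'\le0,\qquad
 \norm{\ww}_\infty+\frac1{R^2\sqrt t}\le\beta\le\frac{\delta+R^{-2}}{\sqrt t}\le\frac1{K\sqrt t}.
\end{equation}
By Hardy's inequality, the first term of $\beta$ has $L^2(0,\infty)$ norm at most $2\delta$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:betaint}
 \int_1^T\frac{\beta}{\sqrt t}\dd t\le2\delta\sqrt{\log T}+\frac{\log T}{R^2}=40\delta R+400 .
\end{equation}
Define
\[
 b(t,x)=\beta(t)\exp\Bigl(\Lambda\Bigl(1-\frac{r^2}{\ell(t)^2}\Bigr)\Bigr).
\]
In $\mathcal Q$ we have $\beta\le b\le e^\Lambda\beta\le t^{-1/2}$, and
\[
 b_t\ge\frac bt\Bigl(\frac{\Lambda r^2}{\ell^2}-1\Bigr),\qquad
 \Delta b\le\frac{4\Lambda^2b}{\ell^2},\qquad|\nabla b|\le\frac{2\Lambda}{\ell\sqrt t}.
\]
For large $R$ it follows that
\begin{equation}\label{eq:bres}
 b_t-\Delta b-b|\nabla b|\ge\frac bt\Bigl(\frac{\Lambda r^2}{\ell^2}-2\Bigr)\qquad\text{in }\mathcal Q .
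\end{equation}

\smallskip\noindent\emph{Step 2: the profile and the level of the front.} In \eqref{eq:profile}, take $a=6R$ and
\[
 f(\xi)=2K\beta\bigl(\max\{1,(\xi/2000R)^2\}\bigr)\,\mathbf 1_{\{\xi\le4\ell(T)\}} .
\]
Then $f$ is nonincreasing, and $f(4\ell(t))=2K\beta(t)$ for $1\le t\le T$. By \eqref{eq:betaint},
\begin{equation}\label{eq:Fsmall}
 F_\infty+2\le C(\delta R^2+R)\le\theta^2R^2 .
\end{equation}
Estimates \eqref{eq:U3}, \eqref{eq:beta}, and \eqref{eq:U2} now give
\begin{equation}\label{eq:Ubounds}
 17b\le K\beta\le U\le\frac{2100R}{\sqrt t}\qquad\text{in }\mathcal Q .
\end{equation}
Thus $bU/2\le k(t):=1050e^\Lambda R\beta(t)/\sqrt t$. Again by \eqref{eq:betaint},
\begin{equation}\label{eq:ksmall}
 \int_1^Tk\dd t\le C(\delta R^2+R)\le\theta^2R^2 .
\end{equation}
Let $h$ be the barrier \eqref{eq:barrier} with
\[
 m(t)=\theta^2R^2+\frac14\log\frac Tt+\int_1^tk\dd\tau .
\]
Because $n\ge2$,
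\begin{equation}\label{eq:gamma}
 \gamma-\frac{bU}2\ge\frac{n-1}{2t}-\frac1{4t}\ge\frac1{4t}\qquad\text{in }\mathcal Q .
\end{equation}

\smallskip\noindent\emph{Step 3: $h$ is a supersolution.} By \eqref{eq:D},
\begin{equation}\label{eq:Thetalow}
 \Theta\ge m(t)-2-\frac{(r+6R)^2}{2t}.
\end{equation}
If $r\le\theta R\sqrt t/2$, this gives
\[
 \Theta\ge\frac34\theta^2R^2-2+\frac14\log\frac Tt-\frac{36R^2}t\ge0 .
\]
Indeed, $\frac14\log(T/t)\ge50R^2$ for $t\le\sqrt T$, and $36R^2/t\le1$ for $t\ge\sqrt T$. In this region $\sigma\ge1/2$. By \eqref{eq:Ubounds} and \eqref{eq:gamma}, the last term in the braces of \eqref{eq:residual} is then at least $2b/t$, which compensates for the negative term in \eqref{eq:bres}.

If $r\ge\theta R\sqrt t/2$, then $\Lambda r^2/\ell^2\ge2$. The right-hand side of \eqref{eq:bres} and the last term of \eqref{eq:residual} are then both nonnegative. Hence $\NN[h]\ge0$ throughout $\mathcal Q\times\Sn$.

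\smallskip\noindent\emph{Step 4: comparison.} First let $t=1$. For $r\le2R$, estimate \eqref{eq:Thetalow} gives $\sigma\ge1/2$, and \eqref{eq:U1} gives $U\ge4R$. Thus $h\ge2R\ge|\uu|$. For $2R\le r\le\ell(1)$ we have $|\vv|\le Re^{-R^2/4}\le R^{-2}$, so $|\uu|\le\beta\le b\le h$.

Let $T_1\in(1,T]$ be maximal such that $\sqrt t\,\norm{\uu(t)}_\infty\le200R$ on $[1,T_1]$. By Lemma~\ref{lem:tail}(ii),
\begin{equation}\label{eq:S450}
 \mathcal S(450R,t)\quad\text{holds for }1\le t\le T_1 .
\end{equation}
For these $t$ and for $r\ge\ell(t)$, it follows that $\sqrt t\,|\vv|\le450Re^{-625R^2}\le R^{-2}$, and hence $|\uu|\le\beta$. In particular, $|\uu|\le h$ on $r=\ell(t)$. Lemma~\ref{lem:comparison} gives $\uu\cdot\omega\le h$ in $\mathcal Q\cap\{t\le T_1\}$.

To bound $h$, put $N=m(t)+F_\infty+2$. By \eqref{eq:D}, $\sigma\le\min\{1,e^{N-y_+^2/4t}\}$. Since $ye^{-y^2/4t}$ decreases for $y\ge\sqrt{2t}$, we get $\sigma y_+\le2\sqrt{Nt}$. Thus \eqref{eq:U2} gives $\sigma U\le14\sqrt{N/t}$. Using \eqref{eq:Fsmall}, \eqref{eq:ksmall}, and the bound $|\uu|\le\beta$ for $r\ge\ell(t)$, we conclude that
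\begin{equation}\label{eq:improved}
 \sqrt t\,\norm{\uu(t)}_\infty\le1+14\Bigl(3\theta^2R^2+\frac14\log\frac Tt\Bigr)^{1/2}\le150R
\end{equation}
on $[1,T_1]$. By continuity, $T_1=T$.

\smallskip\noindent\emph{Step 5: the new front.} Put $t_1=Te^{-4\theta^2R^2}$. On $[t_1,T]$, estimate \eqref{eq:improved} gives $\sqrt t\,\norm{\uu}_\infty\le29\theta R$. Apply Lemma~\ref{lem:tail}(ii) on this interval, starting from \eqref{eq:S450}. We obtain $\mathcal S(R',T)$ with
\[
 R'=450Re^{-2\theta^2R^2}+58\theta R+2\sqrt{4\theta^2R^2+\log(450R)}\le63\theta R\le\frac R2
\]
for large $R$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Once $I<\infty$ is known, \eqref{eq:domination} is Lemma~\ref{lem:heat} with $\ee=\uu$ and $\eta=0$. We prove that $I<\infty$.

The same lemma gives $|\uu(1)|^{3/2}\le Ce^\Delta|\uu_0|^{3/2}$. The operator $e^\Delta$ is bounded on $L^{2n/3,4/3}$, so $\uu(1)\in L^{n,2}\subset L^n$. Being Lipschitz, $\uu(1)$ vanishes at infinity. We may therefore assume that $\uu_0\in C_0\cap L^{n,2}$.

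Let $\varepsilon>0$ be a small number, depending only on $n$, to be fixed below. The Lorentz norm of $\uu_0\mathbf 1_{\{r>\varrho\}}$ tends to zero as $\varrho\to\infty$. By Lemma~\ref{lem:lorentz}, a continuous cutoff gives $\uu_0=\vv_0+\ww_0$, where $\vv_0$ has compact support, $\ww_0\in C_0$, and $\norm{\ww_0}_X\le\varepsilon$. Let $\ww$ be the solution with datum $\ww_0$, and put $\vv=\uu-\ww$. For small $\varepsilon$, Lemma~\ref{lem:small} shows that \eqref{eq:background} holds with $\delta\le\delta_*$.

By Lemma~\ref{lem:tail}(i), $\mathcal S(R,1)$ holds for some $R$. After finitely many applications of Lemma~\ref{lem:halving}, $\mathcal S(R_*,t_*)$ holds for some $t_*$. Rescale so that $t_*=1$; this changes neither $I$ nor $\norm{\ww_0}_X$. Then
\[
 |\vv(1,x)|\le E(r):=R_*e^{-(r-R_*)_+^2/4},\qquad\norm{\ww(1)}_X\le2\varepsilon .
\]

Let $\tilde\uu$ be the solution for $t\ge1$ with $\tilde\uu(1)=\vv(1)$. We verify \eqref{eq:gaussdata} for this datum, with $\tau=2$. Choose $a\ge8R_*$ so large that $G_2(r)\ge E(r)$ for $r\ge a/2$. For $r\le a/2$, \eqref{eq:U1} gives $U(2,s)\ge a/4\ge2E(r)$. For $r\ge a/2$, \eqref{eq:U1} and $D\le1$ give
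\[
 U(2,s)\ge U(2,-r-a)\ge2G_2(r)\ge2E(r).
\]
Next choose $c$ so large that $c\,\Gamma_2(x+a\omega)\ge E(r)$ for all $x$ and $\omega$. Corollary~\ref{cor:gauss}, Lemma~\ref{lem:lorentz}, and scaling now yield
\[
 \norm{\tilde\uu(t)}_X\le Ct^{-(n-1)/2},
\]
where $C$ depends only on $n$. Fix $T_*=T_*(n)>1$ such that $\norm{\tilde\uu(T_*)}_X\le1/4$.

The difference $\ee=\uu-\tilde\uu$ satisfies $\ee(1)=\ww(1)$ and $\LL\ee=-(\ee\cdot\nabla)\tilde\uu$. For $t>1$, Lemma~\ref{lem:global} gives
\[
 \norm{\uu(t)}_\infty\le R_*+1,\qquad\norm{\nabla\tilde\uu(t)}_\infty\le C\bigl(1+(t-1)^{-1/2}\bigr).
\]
By Lemma~\ref{lem:heat} and \eqref{eq:Xheat}, $\norm{\ee(T_*)}_X\le C_*\varepsilon$, where $C_*$ depends only on $n$. We now require $C_*\varepsilon\le1/4$. Then $\norm{\uu(T_*)}_X\le1/2$, and Lemma~\ref{lem:small} gives $\int_{T_*}^\infty\norm{\uu}_\infty^2\le1$. As $\uu$ is bounded, $I<\infty$.
\end{proof}

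\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)} and Corollary~\ref{cor:energy}]
Choose $1<\alpha<p$ and put $g=|\uu_0|^\alpha\in L^{p/\alpha}$. By \eqref{eq:domination}, $\norm{\uu(t)}_q^\alpha\le C\norm{e^{t\Delta}g}_{q/\alpha}$. The right-hand side is $o(t^{-\frac{n\alpha}2(\frac1p-\frac1q)})$, by the $L^{p/\alpha}$--$L^{q/\alpha}$ heat estimate and the density of $L^1\cap L^\infty$ in $L^{p/\alpha}$. This proves (ii).

If $\uu_0\in L^2\cap L^\infty$, then $\uu_0\in L^{n,2}$ for every $n\ge2$, so $\norm{\uu(t)}_2\to0$. By \eqref{eq:domination} with $\alpha=2$, the norm $\norm{\uu(t)}_2$ is bounded. This justifies \eqref{eq:energy}: test the equation with $\chi(x/j)^2\uu$, for a smooth cutoff $\chi$, and let $j\to\infty$. Integration in time gives
\begin{equation}\label{eq:dissipation}
 \int_t^\infty\norm{\nabla\uu}_2^2\dd\tau\le(1+I)\sup_{\tau\ge t}\norm{\uu(\tau)}_2^2,\qquad t\ge0,
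\end{equation}
and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
Part (ii), with $p=8/7$ and $q=2$, gives $\norm{\uu(t)}_2^2\le Ct^{-3/4}$ for $t\ge1$. By \eqref{eq:dissipation},
\[
 \int_t^{2t}\norm{(\uu\cdot\nabla)\uu}_1\dd\tau\le\int_t^{2t}\norm{\uu}_2\norm{\nabla\uu}_2\dd\tau\le Ct^{-1/4},\qquad t\ge1 .
\]
The integral over $(0,1)$ is finite as well. Summing over dyadic intervals, we find that $(\uu\cdot\nabla)\uu$ is integrable in space and time.

For $g\in L^1$ and fixed $\tau$, we have $\norm{e^{(t-\tau)\Delta}g-(\int g)\Gamma_t}_1\to0$ as $t\to\infty$. Duhamel's formula and dominated convergence therefore show that $\uu$ is bounded in $L^1$ and that $\norm{\uu(t)-\mm\Gamma_t}_1\to0$.

Next apply Lemma~\ref{lem:heat} on $[t/2,t]$ with $\alpha=2$. Together with the $L^1$ bound, it gives
\[
 \norm{\uu(t)}_\infty\le Ct^{-n/4}\norm{\uu(t/2)}_2\le Ct^{-n/4}\norm{\uu(t/2)}_\infty^{1/2}.
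\]
The finite quantity $H(t)=\sup_{\tau\le t}\tau^{n/2}\norm{\uu(\tau)}_\infty$ thus satisfies $H\le CH^{1/2}$, and is bounded. By \eqref{eq:gradient}, $\norm{\nabla\uu(t)}_\infty\le Ct^{-(n+1)/2}$ for $t\ge1$. The inequality
\[
 \norm g_\infty\le C\norm g_1^{1/(n+1)}\norm{\nabla g}_\infty^{n/(n+1)},
\]
applied to $g=\uu(t)-\mm\Gamma_t$, proves the case $q=\infty$. The other cases follow by interpolation.
\end{proof}

\begin{proof}[Proof of the statements in Remark~\ref{rem:sharp}]
(a) Take $\uu_0=(\psi,0,\dots,0)$ with $\psi=(2+r)^{-1}(\log(2+r))^{-1/2}$. This function belongs to $L^{n,k}$ for all $k>2$. The first component $u_1$ is positive, and $g=\sqrt{u_1}$ satisfies
\[
 (\partial_t-\Delta)g=\frac{|\nabla g|^2}g-\uu\cdot\nabla g\ge-\frac14|\uu|^2g .
\]
If $I$ were finite, we would have $u_1(t,0)\ge e^{-I/2}(e^{t\Delta}\sqrt\psi)(0)^2\ge c(t\log t)^{-1/2}$ for large $t$. This lower bound is not square integrable, so $I=\infty$.

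(b) Let $\uu_0=(\psi,0,\dots,0)$ with $\psi\in C_c^\infty$ and $\int\psi\ne0$. The other components remain zero, and $(\uu\cdot\nabla)u_1=\partial_1(u_1^2/2)$. Hence $\mm=\int\uu_0\ne0$.

(c) Take $\varrho=1$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(\{r<1\})$ with $|\nabla\chi|\le1$, and let $\uu_0=-M\nabla\chi$. Then $\uu=-2\nabla\log\phi$, where $\phi=e^{t\Delta}e^{M\chi/2}$. The number $Q=\int(e^{M\chi/2}-1)$ grows exponentially in $M$. At $t=Q^{2/n}$, the function $\phi(t,\sqrt t\,\cdot)$ converges in $C^1$ to $1+\Gamma_1$ as $M\to\infty$. Therefore $t^{n/2}\norm{\uu(t)}_\infty\ge cQ^{(n-1)/n}$ at that time, and this is exponentially large in $M$.
\end{proof}

\end{document}
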